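\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Pp}{{\mathbf{P}^1}}
\newcommand{\Pt}{{\mathbf{P}^2}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bC}{\mathsf{C}}
\newcommand{\bE}{\mathsf{E}}
\newcommand{\bN}{\mathsf{N}}
\newcommand{\bS}{\mathsf{S}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bV}{\mathsf{V}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\be}{\mathsf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\vir}{vir}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
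\newtheorem{Lemma}{Lemma}

\begin{document}
\title{The GW/DT correspondence for toric 3-folds\\ by cancellation of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Maulik, Oblomkov, Okounkov, and
Pandharipande which equates the equivariant primary Gromov-Witten and
Donaldson-Thomas series of a nonsingular toric 3-fold. The argument
stays within the absolute theories. Its numerical inputs are the
conifold series and one series of degree 1. The first difference between
the two theories is shown to have no poles in the torus weights, and
then to vanish for reasons of degree.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{The GW/DT correspondence}

\subsection{Gromov-Witten theory}

Fix a nonsingular projective 3-fold $X$ over $\C$, a class
$\beta\in H_2(X,\Z)$, and cohomology classes $\gamma_1,\dots,\gamma_N$
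of $X$. We write $\oM'_{g,N}(X,\beta)$ for the space of stable maps
whose domain may be disconnected but has no contracted connected
component. The primary Gromov-Witten series is
$$
\bZ'_{GW}(X,u\,|\,\gamma_1,\dots,\gamma_N)_\beta=
\sum_{g\in\Z}u^{2g-2}\int_{[\oM'_{g,N}(X,\beta)]^{\vir}}
\prod_{j=1}^N \mathrm{ev}_j^*(\gamma_j)\,.
$$

\subsection{Donaldson-Thomas theory}

Let $I_n(X,\beta)$ be the Hilbert scheme of subschemes of $X$ of
dimension at most 1, class $\beta$, and holomorphic Euler characteristic
$n$. Let $c_2(\gamma)$ be the slant product of $\gamma$ with the second
Chern class of the universal ideal sheaf. The reduced primary
Donaldson-Thomas series is
$$
\bZ'_{DT}(X,q\,|\,\gamma_1,\dots,\gamma_N)_\beta=
\frac{\sum_n q^n\int_{[I_n(X,\beta)]^{\vir}}\prod_j c_2(\gamma_j)}
{\sum_n q^n\int_{[I_n(X,0)]^{\vir}}1}\,.
$$

\subsection{Primary correspondence}

Now let $X$ be toric, with torus $T$. Both series have $T$-equivariant
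versions. When $X$ is not projective, they are defined by the virtual
localization formula. We relate the two variables through
$$
y=e^{iu/2}\,,\qquad q=-y^2\,,
$$
and read $(-q)^{1/2}$ as $y$.

\begin{Theorem}\label{main}
Let $X$ be a nonsingular toric 3-fold, not necessarily compact. Let
$\gamma_1,\dots,\gamma_N\in H^*_T(X,\Q)$ and $\delta=\int_\beta c_1(T_X)$.
The equivariant series $\bZ'_{DT}$ is a rational function of $q$, and
$$
(-iu)^{\delta}\,\bZ'_{GW}(X,u\,|\,\gamma_1,\dots,\gamma_N)_\beta=
(-q)^{-\delta/2}\,\bZ'_{DT}(X,q\,|\,\gamma_1,\dots,\gamma_N)_\beta
$$
under the substitution $q=-e^{iu}$.
\end{Theorem}

\subsection{Earlier proofs}

The correspondence was conjectured in \cite{mnop1,mnop2}, and Theorem
\ref{main} is due to Maulik, Oblomkov, Okounkov, and Pandharipande
\cite{MOOP}. Their proof takes place in the relative theories. It uses
the solution of the local theory of curves in all degrees
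\cite{BP,OPH,OP}, its extension to the $\mathcal{A}_n$ surfaces
\cite{Mau,MO1,MO2}, differential equations for rubber integrals, and a
rank computation with the topological vertex.

Maulik and Ranganathan \cite{MR} recently found a second proof, which
covers all projective toric pairs. Its only numerical input is the
degree 1 series of $\mathbf{P}^3$. It rests on the logarithmic theories
and their degeneration formula, a rubber calculus for strata, and a
tropical induction. Pardon \cite{Par} reduces the stable pairs form of
the correspondence to local curves by generic transversality. He assumes
that $-K_X$ is nef, which fails for general toric $X$.

The argument below involves no relative or logarithmic moduli space, no
degeneration formula, and no differential equation. Relative conditions
are replaced by chains of $(-2)$-curves, which we call \emph{tails}.
Edges and vertices are then matched by a degree count, based on one
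observation: a pole of the contribution of an invariant cycle must cancel
against the contributions of other cycles, and the geometry can be chosen
so that all the others are simpler.

Several ideas are borrowed. The reorganization into capped edges and
vertices, the passage from 2 legs to 3 legs, and the push-forward to the
Chow variety all appear in \cite{MOOP}. Comparison on the space of cycles
is also the viewpoint of \cite{Par}. Tangency conditions are traded for
blow-ups in \cite{GPS}, and chains of rational curves are evaluated by
deformation in \cite{BKL,KLM}. Our use of subtori of codimension 1 goes
back to Chang and Skjelbred \cite{CS}. The determination of localization
terms by polynomiality and degree is familiar from Givental \cite{Giv}
and from rigidity arguments in $K$-theory, see for example \cite{KOO}.

\subsection{Results used}\label{inputs}

We use the following foundations.
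\begin{enumerate}
\item[(i)] The virtual classes exist and are deformation invariant
\cite{Beh,BF,Tho}.
\item[(ii)] The virtual localization formula holds, in the form recalled
in Section \ref{standard} \cite{GP,mnop1,mnop2}.
\item[(iii)] For projective $X$, the seminormalizations of both moduli
spaces map to the projective variety $\Chow(X,\beta)$ of effective
1-cycles \cite[Chapter I]{Kol}.
\item[(iv)] For a projective $T$-variety $V$ and a subtorus $H\subset T$,
the map $H^T_*(V^H)\to H^T_*(V)$ of equivariant Borel-Moore homology
groups becomes an isomorphism when the characters nontrivial on $H$ are
inverted \cite{Bri}.
\end{enumerate}

We also quote two evaluations. Set
$$
f(Q)=\exp\Big(\sum_{k\geq 1}c_k\frac{Q^k}{k}\Big)\,,\qquad
c_k=-\frac{1}{(y^k-y^{-k})^2}=\frac1{(2\sin(ku/2))^2}\,.
$$
\begin{enumerate}
\item[(I)] For the conifold $\cO(-1)\oplus\cO(-1)\to\Pp$ and its
Calabi-Yau subtorus, the series $\sum_{d\geq0}\bZ'_d\,Q^d$ without
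insertions equals $f(Q)$ in both theories. See \cite{FP} for stable maps
and \cite{mnop1,BB} for ideal sheaves.
\item[(II)] For $\cO(-1)\oplus\cO\to\Pp$ in degree 1, and the fiberwise
torus acting with weight $t_3$ on the trivial summand,
$$
(-iu)\,\bZ'_{GW}=\frac{1}{t_3\,(y-y^{-1})}=y^{-1}\,\bZ'_{DT}\,.
$$
This is a degree 1 case of \cite{BP,OP}. Nothing else from these two
papers is needed.
\end{enumerate}

\subsection{Plan of the paper}

Section \ref{loc} introduces tails and uses them to define capped edges
and vertices. Theorem \ref{main} is reduced there to Propositions
\ref{Pedge} and \ref{Pvertex}. The pairing of two tails is computed in
Section \ref{tubeproof}. The cancellation of poles is explained in
Section \ref{poles} and applied in Section \ref{polynomial}. The degree
counts occupy Sections \ref{edgeproof}--\ref{vertexproof}. Section
\ref{last} contains remarks and an example.

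\section{Localization}\label{loc}

\subsection{Toric geometry}

Let $M$ be the character lattice of $T$. We view characters as linear
forms in $\C[t]=H^*_T(\bullet,\C)$. Any basis of $M$ may be named
$t_1,t_2,t_3$. For $w\in M$, let $\chi^w$ be the corresponding monomial
function on $X$. If $w$ is a tangent weight at a fixed point, $\chi^w$ is
a local coordinate there.

A \emph{vertex} is a fixed point of $X$, and an \emph{edge} is a compact
invariant irreducible curve. A \emph{toric cycle} is a sum
$z=\sum d_C\,C$ of edges with multiplicities $d_C\geq 0$. Let
$\delta(z)=\int_z c_1(T_X)$.

Every $T$-fixed stable map or subscheme determines a toric cycle. Let
$\bZ_{GW}(z)$ be $(-iu)^{\delta(z)}$ times the part of the localization
formula for $\bZ'_{GW}$, without insertions, which comes from the fixed
loci with cycle $z$. Define $\bZ_{DT}(z)$ in the same way from
$\bZ'_{DT}$, with the factor $y^{-\delta(z)}$. Both are homogeneous in
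$t$ of degree $-\delta(z)$. They lie in the fields
$$
\K_{GW}=\C(t)((u))\,,\qquad \K_{DT}=\C(t)((y))\,,
$$
each of which contains $\C(t,y)$. Statements without a subscript $GW$ or
$DT$ apply to each theory separately. A quantity defined in both theories
\emph{matches} if its two values are the same element of $\C(t,y)$.

\begin{Theorem}\label{cycles}
For every toric cycle $z$ in a nonsingular toric 3-fold, $\bZ(z)$ matches.
\end{Theorem}

On a fixed locus with cycle $z$, a primary insertion $\gamma$ contributes
the scalar $\int_z\gamma\in\C[t]$. For maps, we see this by integrating
over the universal curve. For subschemes, the equivariant class $c_2$ of
the ideal sheaf is the class of $z$. The two sides of Theorem \ref{main}
are therefore the two values of\footnote{The sum is finite if $X$ is
quasi-projective. In any case, it matches term by term.}
\begin{equation}\label{sumz}
\sum_{[z]=\beta}\bZ(z)\,\prod_{j=1}^N\int_z\gamma_j\,.
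\end{equation}
A series in $y^2$ which is rational in $y$ is rational in $y^2$. Hence
Theorem \ref{cycles} implies Theorem \ref{main}.

\subsection{Standard localization}\label{standard}

\subsubsection{Frames}

A \emph{frame} is a basis $\phi=(s;a,b)$ of $M$, with the order of $a,b$
disregarded. An \emph{end} is an edge $C$ together with one of its
vertices. Its frame consists of the tangent weight $s$ and the normal
weights $a,b$ of $C$ at that vertex. If the normal bundle is
$\cO(k)\oplus\cO(l)$, the frame at the other end is
\begin{equation}\label{type}
\phi'=(-s;a',b')=(-s;\,a-ks,\,b-ls)\,.
\end{equation}
We say the pair $\phi,\phi'$ has \emph{type} $(k,l)$. The partner of type
$(0,0)$ is denoted $\bar\phi=(-s;a,b)$.

\subsubsection{Edges}

In both theories, $\bZ(z)$ is a sum over the choices of a partition
$\lambda$ of $d_C$ for each edge $C$.\footnote{For ideal sheaves, the
partition is transposed when the two normal directions are exchanged. For
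each $\pm s$ and each unordered basis of $M/\Z s$, we fix an order once
and for all.} Each summand is a product of vertex and edge factors. A
vertex factor depends only on the three tangent weights and the three
partitions. It equals 1 when the partitions are empty, since we divide
each Donaldson-Thomas vertex by its degree 0 value.

An edge factor is the product of three terms. The first is nonzero and
depends only on $\lambda$ and $s$. The second is a monomial in $-iu$, or
in $y$ and $q$, with exponents affine-linear in $(k,l)$. The third is the
inverse Euler class of a virtual representation without zero weights,
whose character is
$$
\sum_j\left(\frac{e^a+e^b}{1-e^{-s/\lambda_j}}+
\frac{e^{a'}+e^{b'}}{1-e^{s/\lambda_j}}\right)
\qquad\text{or}\qquad
\frac{\Tan_\lambda(a,b)}{1-e^{-s}}+\frac{\Tan_\lambda(a',b')}{1-e^{s}}
$$
for maps and sheaves respectively. Here $\Tan_\lambda$ is the tangent
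character of $\Hilb(\C^2)$ at the monomial ideal of $\lambda$.

Each character is a sum of two terms, one for each end. Fix $\lambda$,
$s$, and the classes of $a,b$ modulo $s$, and regard the edge factor as a
matrix with rows $\phi$ and columns $\phi'$. Its entries are nonzero and
its $2\times2$ minors vanish. So it is the product of a function of $\phi$
and a function of $\phi'$. We choose such factorizations once and for all,
trivially for $\lambda=\emptyset$, and absorb the factors into the
vertices.

\subsubsection{Structure}

Let $\cF_d$ be the $\K$-vector space with an orthonormal basis indexed by
the partitions of $d$, and let $(\ ,\ )$ be its bilinear form. All we
retain from standard localization is the following statement.

\medskip
\noindent\emph{A vertex with multiplicities $d_1,d_2,d_3$ carries a tensor
$\bV\in\cF_{d_1}\otimes\cF_{d_2}\otimes\cF_{d_3}$ determined by its
tangent weights, with $\bV=1$ if all $d_j=0$. The series $\bZ(z)$ is the
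contraction of these tensors along the edges.}
\medskip

The number of nonzero $d_j$ is the number of \emph{legs} of the vertex.

\subsection{Tails}\label{tails}

\subsubsection{Definition}

Let $(C,v)$ be an end with frame $\phi=(s;a,b)$, and let $D$ be the
invariant divisor through $v$ transverse to $C$. Choose
$\theta\in\{a,b\}$ and $r\geq1$. Let $L\subset D$ be the invariant curve
through $v$ with tangent weight $\theta$.

Blow up $L$, then the copy of $L$ in the proper transform of $D$, and so
on, $r$ times in all. Near $v$, the result is the product of a blown-up
plane with a line of weight $\theta$. The fiber over $v$ is a chain of
edges $B_1,\dots,B_r$ leading from $C$ to $D$. We assign multiplicities
as follows:
$$
\begin{array}{ccccccccc}
C&\text{---}&B_1&\text{---}&\cdots&\text{---}&B_{r-1}&\text{---}&B_r\\
d&&m_1&&&&m_{r-1}&&0
\end{array}
$$
The cycle $\sum m_jB_j$ is a \emph{tail}. The last curve $B_r$ is never
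used. For $j<r$, the normal bundle of $B_j$ is $\cO(-2)\oplus\cO$, so
$\delta(B_j)=0$. The blow-ups lower $\delta(C)$ by 1.

Contracting the $r$ vertices displayed along $B_1,\dots,B_{r-1}$ gives a
vector $\bT^\theta_{d,\mm}(\phi)\in\cF_d$, where
$\mm=(m_1,\dots,m_{r-1})$. We form the series
$$
\bT^\theta_d(\phi;x)=x_1^d\sum_{\mm}\bT^\theta_{d,\mm}(\phi)
\prod_{j=1}^{r-1}\left(\frac{x_{j+1}}{x_j}\right)^{m_j}
$$
in $x=(x_1,\dots,x_r)$. For $d=0$, it is a scalar series with constant
term 1.

Tails satisfy an evident recursion. Take $\theta=b$. After the first
blow-up, the vertex $C\cap B_1$ has weights $(s,a-s,b)$, and the other
end of $B_1$ has frame $\phi^+=(s-a;a,b)$. The remaining blow-ups attach a
tail to that end. View the vertex $C\cap B_1$ with multiplicities
$(d,m,0)$ as a map $\bV_{d,m}:\cF_m\to\cF_d$. Then
\begin{equation}\label{recursion}
\bT^b_{d,(m,\mm)}(\phi)=\bV_{d,m}\,\bT^b_{m,\mm}(\phi^+)\,.
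\end{equation}

\subsubsection{The tube}

An edge with trivial normal bundle and a tail attached at each end is a
\emph{tube}. The following evaluation is proven in Section
\ref{tubeproof}.

\begin{Lemma}\label{tube}
For all $\theta,\theta'\in\{a,b\}$ and tails of any lengths $r,r'$,
\begin{equation}\label{tube1}
\frac{\sum_{d\geq0}\big(\bT^\theta_d(\phi;x),\,
\bT^{\theta'}_d(\bar\phi;x')\big)}
{\bT^\theta_0(\phi;x)\ \bT^{\theta'}_0(\bar\phi;x')}
=\prod_{j,k}f(x_jx'_k)^{\frac{ab}{\theta\theta'}}\,.
\end{equation}
Moreover,
\begin{equation}\label{tube0}
\bT^\theta_0(\phi;x)=\prod_{j<k}f(x_k/x_j)^{\frac{ab}{\theta^2}}\,.
\end{equation}
\end{Lemma}

\subsubsection{Caps}

For a partition $\lambda$, let $\ell(\lambda)$ be the number of parts, let
$p_\lambda$ be the power sum symmetric function, and let
$\zz(\lambda)=|\mathrm{Aut}\,\lambda|\prod_j\lambda_j$. The element
$$
g_\lambda(\phi)=\frac{(ab)^{\ell(\lambda)}}{\zz(\lambda)}
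\prod_j c_{\lambda_j}\ \in\ \C(t,y)
$$
is nonzero.

\begin{Lemma}\label{caps}
For each frame $\phi$, there is a basis
$\{\be_\lambda(\phi)\}_{|\lambda|=d}$ of $\cF_d$ with the following
properties.
\begin{enumerate}
\item[(i)] For both choices of $\theta$ and all $r$,
$$
\bT^\theta_d(\phi;x)=\bT^\theta_0(\phi;x)\sum_{|\lambda|=d}
\theta^{-\ell(\lambda)}\,p_\lambda(x)\,\be_\lambda(\phi)\,.
$$
\item[(ii)] $\big(\be_\lambda(\phi),\be_\mu(\bar\phi)\big)=
\delta_{\lambda\mu}\,g_\lambda(\phi)$.
\item[(iii)] Let $r=d\geq1$, and choose either $\theta$. Then
$\be_\lambda(\phi)$ is a linear combination of the vectors
$\bT^\theta_{d,\mm}(\phi)$ with all $m_j<d$. The coefficients lie in
$\theta^{\ell(\lambda)}\,\C(y)[ab/\theta^2]$ and are the same in the two
theories.
\end{enumerate}
\end{Lemma}

\begin{proof}
The degree $d$ part of the right side of \eqref{tube1} is
\begin{equation}\label{cauchy}
\sum_{|\lambda|=d}g_\lambda(\phi)\,
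\frac{p_\lambda(x)}{\theta^{\ell(\lambda)}}\,
\frac{p_\lambda(x')}{(\theta')^{\ell(\lambda)}}\,.
\end{equation}
The $p_\lambda$ are linearly independent in $d$ or more variables. Fix
$\theta'$ and $r'\geq d$, and consider the linear map
$$
\Phi(\eta)=\big(\eta,\bT^{\theta'}_d(\bar\phi;x')\big)\big/\,
\bT^{\theta'}_0(\bar\phi;x')\,,\qquad \eta\in\cF_d\,.
$$
By \eqref{cauchy} with $r\geq d$, the image of $\Phi$ contains every
$p_\lambda(x')$. Since $\dim\cF_d$ is the number of partitions of $d$, the
map $\Phi$ is an isomorphism onto their span. Define
$$
\be_\lambda(\phi)=\Phi^{-1}\big(g_\lambda(\phi)\,
(\theta')^{-\ell(\lambda)}\,p_\lambda(x')\big)\,.
$$
The two sides of (i) have the same image under $\Phi$, so they are equal.
Substituting (i) for both tails in \eqref{tube1} gives (ii).

For (iii), take the coefficients of the monomials $x^\mu$ in
$\bT^\theta_d/\bT^\theta_0$, where $\mu$ runs over the partitions of $d$.
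The exponent of $x_{j+1}/x_j$ in $x^\mu$ is $\mu_{j+1}+\mu_{j+2}+\dots<d$.
By \eqref{tube0}, these coefficients are combinations over
$\C(y)[ab/\theta^2]$ of the $\bT^\theta_{d,\mm}$ with all $m_j<d$. By (i),
they are obtained from the vectors $\theta^{-\ell(\lambda)}\be_\lambda$ by
the transition matrix between power sums and monomial symmetric
functions, which is invertible over $\Q$.
\end{proof}

We call the vectors $\be_\lambda(\phi)$ \emph{caps}. For $d=0$, we have
$\be_\emptyset=1$.

\subsection{Capped localization}\label{capped}

For frames $\phi,\phi'$ as in \eqref{type} and partitions $\lambda,\mu$ of
$d$, the \emph{capped edge} of type $(k,l)$ and degree $d$ is
$$
\bE_{\phi,\phi'}(\lambda,\mu)=\big(\be_\lambda(\phi),\be_\mu(\phi')\big)\,.
$$
For a vertex at which the three invariant curves have frames
$\phi_1,\phi_2,\phi_3$, the \emph{capped vertex} is
$$
\bC(\lambda,\mu,\nu)=\big(\bV,\ \be_\lambda(\bar\phi_1)\otimes
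\be_\mu(\bar\phi_2)\otimes\be_\nu(\bar\phi_3)\big)\,.
$$
Its \emph{degree} is the largest of $|\lambda|,|\mu|,|\nu|$.

Expand each tensor $\bV$ in the caps of the frames
$\phi_1,\phi_2,\phi_3$. By Lemma \ref{caps}(ii),
\begin{equation}\label{cappedloc}
\bZ(z)=\sum\ \prod_{\text{vertices}}\bC\ \prod_{\text{edges}}\bE\
\prod_{\text{ends}}g_\lambda^{-1}\,,
\end{equation}
where the sum is over the choices of a partition $\lambda$ of $d_C$ at
each end of each edge $C$. So $\bZ(z)$ matches whenever the capped edges
and vertices with the multiplicities of $z$ match. Theorem \ref{cycles}
is reduced to two statements.

\begin{Proposition}\label{Pedge}
All capped edges match.
\end{Proposition}

\begin{Proposition}\label{Pvertex}
All capped vertices match.
\end{Proposition}

\section{Proofs of Propositions 1 and 2}

\subsection{Tube calculation}\label{tubeproof}

We prove Lemma \ref{tube} by moving the centers of the blow-ups.

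\subsubsection{A family of 3-folds}

Let $S$ be $\Pt$ or $\Pp\times\Pp$. In the second case, a \emph{line}
means a fiber of one fixed ruling. For a line bundle $\mathcal L$ on $S$,
let $D$ and $D'$ be the two standard sections of
$\mathbf{P}(\cO\oplus\mathcal L)\to S$. Choose lines
$\ell_1,\dots,\ell_r$ and $\ell'_1,\dots,\ell'_{r'}$ in $S$, with
coincidences allowed.

Blow up the copies of $\ell_1,\dots,\ell_r$ in $D$ successively, replacing
$D$ each time by its proper transform, which is again isomorphic to $S$.
Do the same with the $\ell'_k$ in $D'$. As the lines vary, the resulting
3-folds $X$ form a smooth projective family over a connected base. Let
$E_j$ and $E'_k$ be the total transforms of the exceptional divisors.

Consider the classes $\beta$ which map to $0$ in $H_2(S,\Z)$ and satisfy
$D\cdot\beta=D'\cdot\beta=0$. Since $-K_X=D+D'-K_S$, they have virtual
dimension 0. Sum their series without insertions:
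$$
\bS=\sum_\beta\bZ'(X)_\beta\,\prod_jx_j^{E_j\cdot\beta}
\prod_k(x'_k)^{E'_k\cdot\beta}\,.
$$
Let $\bS_0$ be the part of total degree 0 in $x$. The quotient
$\bS/\bS_0$ is independent of the position of the lines, and it involves
no torus weights.

If all the lines are invariant, $X$ is toric. The toric cycles in the
classes $\beta$ then lie in the fibers over the fixed points $v\in S$.
These fibers are disjoint chains of edges, and the components meeting $D$
or $D'$ have multiplicity 0. So $\bS/\bS_0$ is a product of one factor for
each $v$. Two cases will occur.
\begin{enumerate}
\item[(a)] No $\ell_j$ passes through $v$, or no $\ell'_k$ does. The
proper transform of the original fiber then meets $D$ or $D'$, and the
factor is 1.
\item[(b)] There are lines of both kinds through $v$, the $\ell_j$ among
them coincide, and so do the $\ell'_k$. The factor is the left side of
\eqref{tube1} in the corresponding variables, with $\theta$ and $\theta'$
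the tangent weights of the two lines.
\end{enumerate}

\subsubsection{Transverse lines}

Write $\bN^\times(x;x')$ for the left side of \eqref{tube1} when
$\theta\ne\theta'$. Take $S=\Pt$. Put all the $\ell_j$ on one coordinate
line and all the $\ell'_k$ on a second. Then
$\bS/\bS_0=\bN^\times(x;x')$, so $\bN^\times$ is independent of the
weights. Moving $\ell_r$ to the third coordinate line gives
$$
\bN^\times(x_1,\dots,x_r;x')=
\bN^\times(x_1,\dots,x_{r-1};x')\ \bN^\times(x_r;x')\,.
$$
The same holds in the variables $x'$. For $r=r'=1$, the tube is a single
edge with normal bundle $\cO(-1)\oplus\cO(-1)$. By evaluation (I),
$$
\bN^\times(x;x')=\prod_{j,k}f(x_jx'_k)\,.
$$

\subsubsection{Equal lines}

Write $\bN(s,a,b)$ for the left side of \eqref{tube1} when
$\theta=\theta'=b$. Put all $r+r'$ lines on one invariant line $\ell$, and
let $\epsilon=\ell^2\in\{0,1\}$. Over the two fixed points of $\ell$, the
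frames at $D$ before blowing up are
$$
(s;a,b)\qquad\text{and}\qquad(s-hb;\,a-\epsilon b,\,-b)\,.
$$
The integer $h$ is arbitrary, by the choice of $\mathcal L$. Now move all
the $\ell'_k$ to another invariant line, which meets $\ell$ in $\epsilon$
points. We find
$$
\bN(s,a,b)\ \bN(s-hb,a-\epsilon b,-b)=(\bN^\times)^\epsilon\,.
$$
The series $\psi=\log\bN-\frac ab\log\bN^\times$ therefore satisfies
\begin{equation}\label{periodic}
\psi(s,a,b)+\psi(s-hb,a-\epsilon b,-b)=0
\end{equation}
for all $h\in\Z$ and both values of $\epsilon$. The coefficients of $\psi$
are rational functions of $s,a,b$ of degree 0. By \eqref{periodic}, they
are periodic in $s$ and in $a$, hence constant. By \eqref{periodic} again,
they vanish. This proves \eqref{tube1}.

Finally, take $d=0$ in \eqref{recursion}. The 1-leg vertex $\bV_{0,m}$ has
the same weights as the tail of length 1 for the frame
$\overline{\phi^+}=(a-s;a,b)$. So \eqref{tube1}, with $r'=1$ and
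$x'_1=1/x_1$, gives
$$
\bT^b_0(\phi;x_1,\dots,x_r)=\bT^b_0(\phi^+;x_2,\dots,x_r)
\prod_{k>1}f(x_k/x_1)^{a/b}\,.
$$
Formula \eqref{tube0} follows by induction on $r$. \qed

\subsection{Poles}\label{poles}

Let $R$ be the ring obtained from $\C[t]$ by inverting all nonzero
characters. Let $W$ be a complex vector space and $w$ a primitive
character. An element of $R\otimes W$ is \emph{regular at $w$} if it can
be written with a denominator prime to $w$. An element regular at every
$w$ lies in $\C[t]\otimes W$, and we call it a polynomial. We write $\LL$
for $\C((u))$ or $\C((y))$, according to the theory.

\subsubsection{Pencils}

Let $X$ be a nonsingular projective toric 3-fold and $w$ a primitive
character. Let $\cD_w$ be the set of invariant prime divisors along which
$\chi^w$ has neither a zero nor a pole. For $D\in\cD_w$, let $P^+_D$ and
$P^-_D$ be the divisors of zeros and poles of $\chi^w|_D$. They are
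nonzero toric cycles which span a pencil in $D$.

Toric cycles $z$ and $z'$ are \emph{$w$-equivalent} if
\begin{equation}\label{move}
z'=z-\sum_{D\in\cD_w}k_D\,(P^+_D-P^-_D)\,,\qquad k_D\in\Z\,.
\end{equation}
An edge $D\cap D'$ occurs in $P^\pm_D$ only if $D'\notin\cD_w$. So no two
of the cycles $P^\pm_D$ share an edge. Since $z'$ is effective,
\begin{equation}\label{contain}
k_D>0\ \Rightarrow\ P^+_D\leq z\,,\qquad
k_D<0\ \Rightarrow\ P^-_D\leq z\,.
\end{equation}

\begin{Lemma}\label{cancel}
Every $\bZ(z)$ lies in $R\otimes\LL$. For $\gamma\in H^*_T(X,\Q)$, the sums
$$
\sum_z\bZ(z)\qquad\text{and}\qquad\sum_z\bZ(z)\int_z\gamma
$$
over any $w$-equivalence class are regular at $w$.
\end{Lemma}

\begin{proof}
The fixed points of $V=\Chow(X,\beta)$ are the finitely many toric cycles
of class $\beta$. Push the equivariant virtual classes forward to $V$, and
assemble them into a series $\xi$, normalized like $\bZ(z)$. The degree 0
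Donaldson-Thomas series is independent of $t$, because $X$ is projective.
As $H^T_{2\delta}(V)$ is finite dimensional,
$$
\xi\in H^T_{2\delta}(V)\otimes\LL\,.
$$
Over $R$, the classes $[z]$ of the fixed points form a basis of
$H^T_*(V)$, and $\xi=\sum\bZ(z)[z]$ by virtual localization. The first
claim follows.

Let $H\subset T$ be the kernel of $w$, a 2-dimensional torus. After
inverting only the characters not proportional to $w$, the class $\xi$
comes from $V^H$. Take its part on a connected component $F$ of $V^H$ and
push forward to a point. We conclude that $\sum_{z\in F}\bZ(z)$ is regular
at $w$. The same reasoning applies with an insertion $\gamma$.

It remains to see that the toric cycles in $F$ are all $w$-equivalent. The
$H$-orbits are 2-dimensional in the open orbit of $X$, and in the open
orbit of any invariant divisor outside $\cD_w$. In the open orbit of
$D\in\cD_w$, they are the fibers of $\chi^w$. So an irreducible
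$H$-invariant curve is an edge or a member of one of the pencils. Hence
$V^H$ is a finite union of closed connected $T$-invariant sets of the form
$$
\{z_0+G_1+\dots+G_m\}\,,
$$
where $z_0$ is a toric cycle and each $G_j$ runs through a pencil. The
toric cycles in one such set are $w$-equivalent. If two such sets meet,
their intersection is projective and $T$-invariant, so it contains a toric
cycle.
\end{proof}

\subsubsection{Bundles over $\Pp$}

Suppose $X$ is a toric fiber bundle over $\Pp$ with fiber a projective
toric surface $S$. Let $w$ be the tangent weight at $0\in\Pp$. A toric
cycle of $X$ is a triple $(\sigma,z_0,z_\infty)$, where $\sigma$ is a sum
of invariant sections, and $z_0,z_\infty$ are toric cycles of $S$ placed
in the fibers $S_0,S_\infty$.

\begin{Lemma}\label{slide}
Fix $\sigma$, a toric cycle $z$ of $S$, and a divisor class $A$ on $X$.
Then
$$
w\sum_{z_0+z_\infty=z}(A\cdot z_0)\ \bZ(\sigma,z_0,z_\infty)
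$$
is regular at $w$.
\end{Lemma}

\begin{proof}
The function $\chi^w$ is the coordinate on $\Pp$. Its pencils carry the
edges of $S_0$ to those of $S_\infty$, so the sum runs over a
$w$-equivalence class. Lift $A$ to an equivariant class and set
$\gamma=A\cdot[S_0]$. The integral of $\gamma$ over
$(\sigma,z_0,z_\infty)$ is $w\,(A\cdot z_0)+\int_\sigma\gamma$. Now apply
both parts of Lemma \ref{cancel}.
\end{proof}

\subsubsection{Discrepancy}

To treat rationality and equality together, we use the $\C(y)$-vector
space
$$
W=\big(\C((u))\oplus\C((y))\big)\big/\,\C(y)\,,
$$
with $\C(y)$ embedded diagonally. Let $\bA$ be a quantity which lies in
$R\otimes\LL$ in both theories. Its \emph{discrepancy} $\Delta\bA$ is the
image of $(\bA_{GW},\bA_{DT})$ in $R\otimes W$. The operation $\Delta$ is
linear over $R\otimes\C(y)$ and preserves regularity at $w$.

The quantity $\bA$ matches if and only if $\Delta\bA=0$. One direction is
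clear. For the other, write $\bA_{DT}=\sum r_j(t)h_j(y)$ with the $r_j$
linearly independent over $\C$. If $\bA_{DT}$ is rational, then evaluation
at general values of $t$ shows that every $h_j$ is rational. So the common
value of a matching $\bA$ lies in $R\otimes\C(y)$.

\subsection{Polynomiality}\label{polynomial}

\subsubsection{The induction}

Capped edges and vertices of degree 0 equal 1. For $n=1,2,\dots$ in turn,
we will match, in the order listed,
\begin{enumerate}
\item[(1)] the capped edges of degree $n$,
\item[(2)] the capped vertices of degree $n$ with at most 2 legs,
\item[(3)] the capped vertices of degree $n$ with 3 legs, by increasing
\emph{height} $2^{d_1}+2^{d_2}+2^{d_3}$.
\end{enumerate}
Here $(d_1,d_2,d_3)=(|\lambda|,|\mu|,|\nu|)$. For the rest of the section
we fix $n$. At each step, everything earlier in this order is assumed to
match, for all choices of weights.

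\begin{Lemma}\label{poly}
Under the induction hypothesis, the following discrepancies are defined
and are homogeneous polynomials.
\begin{enumerate}
\item[(i)] For an edge of type $(1,0)$ and degree $n$,
$\Delta\bE(\lambda,\mu)$ is a polynomial of degree
$\ell(\lambda)+\ell(\mu)-n$.
\item[(ii)] For a 3-leg vertex of degree $n$, $\Delta\bC(\lambda,\mu,\nu)$
is a polynomial of degree $\ell(\lambda)+\ell(\mu)+\ell(\nu)-d_1-d_2-d_3$.
\end{enumerate}
\end{Lemma}

A polynomial of negative degree is 0. For the proof, we fix a primitive
character $w$ and show regularity at $w$. By Lemma \ref{caps}, a cap can
be built from tails in either of two directions $\theta$. We will choose
the directions according to $w$.

\subsubsection{Two models}\label{models}

For (i), let $Y=\Pt\times\Pp$, and let $C$ be a coordinate line in
$\Pt\times0$. The \emph{core} is the cycle $nC$. We mark both ends of $C$.
Their frames are
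$$
(t_1;t_2,t_3)\qquad\text{and}\qquad(-t_1;t_2-t_1,t_3)\,.
$$
We call the surface $\Pt\times0$ a \emph{plane}.

For (ii), let $Y=\Pp\times\Pp\times\Pp$, and let $C_1,C_2,C_3$ be the axes
through the origin, with tangent weights $t_1,t_2,t_3$. The core is
$\sum d_jC_j$. We mark the end of each axis away from the origin. The
planes are the three invariant divisors through the origin.

In both models, a plane $\Pi$ contains two marked ends. Let $a$ and $a'$
be the normal weights at these ends which are tangent to $\Pi$. They are
$t_2$ and $t_2-t_1$ in the first model, and $t_2$ and $t_1$ for the plane
of $C_1,C_2$ in the second. Inspecting the monomials on $\Pt$ and
$\Pp\times\Pp$, we see that those with zeros only along the core have
weights
\begin{equation}\label{cone}
j\,a+j'a'\,,\qquad j,j'\geq0\,.
\end{equation}
Call $w$ \emph{mixed} for $\Pi$ if $w$ or $-w$ has this form with
$j,j'>0$. A character is mixed for at most one plane, and a mixed
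character is not proportional to a normal weight at any marked end.

At each marked end, choose a direction $\theta$ subject to two rules:
\begin{enumerate}
\item[(a)] $\theta\neq\pm w$,
\item[(b)] if $w$ is mixed for $\Pi$, then $\theta$ is tangent to $\Pi$ at
both marked ends in $\Pi$.
\end{enumerate}
Perform the blow-ups of Section \ref{tails} at the marked ends, one end
after another, with $r$ equal to the multiplicity of the core at that end.
The curve $L$ at one end meets the core nowhere else, so the tails do not
disturb each other. We obtain a nonsingular projective toric 3-fold
$X\to Y$.

By Lemma \ref{caps}(iii), the capped edge or vertex is a finite linear
combination of series $\bZ(z)$ of $X$, where
\begin{equation}\label{test}
z=\text{core}+\text{tails}
\end{equation}
and each tail has multiplicities smaller than that of the core at its end.
The coefficients lie in $R\otimes\C(y)$, agree in the two theories, and
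are regular at $w$ by rule (a). So the discrepancy is defined. Since
$\delta(z)=n$ in the first model and $\delta(z)=d_1+d_2+d_3$ in the
second, it is homogeneous of the stated degree.

We must show that $\Delta\bZ(z)$ is regular at $w$. By Lemma \ref{cancel},
it is enough to show that \emph{$\bZ(z')$ matches for every other cycle
$z'$ which is $w$-equivalent to $z$.}

\subsubsection{The available pencils}

In view of \eqref{contain}, we look for the $D\in\cD_w$ with
$P^\pm_D\leq z$. Changing the sign of $w$ if necessary, suppose
$P^+_D\leq z$.

First suppose $D$ is exceptional, lying over the curve $L$ at a marked
end. The only edge of $z$ which $D$ can contain is one curve $B_j$, a
fiber of $D\to L$. So $\chi^w$ has no zeros on the general fiber and is
pulled back from $L$. Then $w=\pm\theta$, contrary to rule (a).

So $D$ is the proper transform of a divisor $\bar D\subset Y$. The zeros
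of $\chi^w$ on $\bar D$ form the image of $P^+_D$ and lie in the core.
There are two possibilities. Either $\bar D$ is a plane and $w$ has the
form \eqref{cone}, or we are in the first model with $\bar D=C\times\Pp$
and $w=t_3$.

Unless $\bar D$ is a plane for which $w$ is mixed, $w$ is thus a normal
weight tangent to $\bar D$ at some marked end $v\in\bar D$. By rule (a),
the curve $L$ at $v$ is transverse to $\bar D$. Hence $D$ contains the
whole chain $B_1,\dots,B_r$ over $v$. The local coordinate $\chi^w$
vanishes at $v$, so $B_r\leq P^+_D$. This is impossible, since $B_r$ does
not occur in $z$.

Therefore $z$ is alone in its class unless $w$ is mixed for a plane $\Pi$.
In that case, only the proper transform of $\Pi$ contributes to
\eqref{move}. By rule (b), every center of blow-up lies in it or is
disjoint from it, so it is isomorphic to $\Pi$. With the sign of $w$
chosen as in \eqref{cone}, the other cycles in the class are
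$$
z'=z-k\,(P^+_\Pi-P^-_\Pi)\,,\qquad k\geq1\,.
$$

\subsubsection{The equivalent cycles}

In the first model, let $L$ and $L'$ be the other two coordinate lines of
$\Pi$. The cycle $z'$ is obtained by replacing $nC$ with
$$
(n-k_1-k_2)\,C+k_1L+k_2L'\,,\qquad k_1,k_2\geq1\,,\quad k_1+k_2\leq n\,.
$$
All the multiplicities of $z'$, including those of the tails, are less
than $n$. By \eqref{cappedloc} and induction, $\bZ(z')$ matches.

In the second model, say $\Pi$ contains $C_1$ and $C_2$. The cycle $z'$ is
obtained by moving $k_1C_1+k_2C_2$ to the two opposite edges of
$\Pi=\Pp\times\Pp$, where $1\leq k_j\leq d_j$. The multiplicities of $z'$
at the four vertices of $\Pi$ are
$$
(d_1-k_1,\,d_2-k_2,\,d_3)\,,\quad(d_1-k_1,\,k_2,\,m)\,,\quad
(k_1,\,d_2-k_2,\,m')\,,\quad(k_1,\,k_2,\,0)\,,
$$
where $m<d_1$ and $m'<d_2$ come from the tails. Each triple has smaller
height than $(d_1,d_2,d_3)$. For the second triple,
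$$
2^{d_1-k_1}+2^{m}+2^{k_2}\ \leq\ 2^{d_1}+2^{d_2}\,,
$$
and the third is symmetric. All other vertices of $z'$ have at most 2
legs, and no multiplicity exceeds $n$. Again $\bZ(z')$ matches by
\eqref{cappedloc} and induction. Lemma \ref{poly} is proven. \qed

\subsection{Proof of Proposition 1}\label{edgeproof}

We carry out step (1) of the induction.

\subsubsection{Edges of type $(1,0)$}

Return to the first model of Section \ref{models}, with frames $\phi$ and
$\phi'$. Now take tails with $\theta=t_3$ and $r=n$ at both ends. Then
$X=S\times\Pp$ for a blow-up $S$ of $\Pt$. Let $A$ be the pull-back of the
class of a line.

Suppose $n=1$. Then $\bE=t_3^2\,\bZ(C)$, and $C$ has normal bundle
$\cO(-1)\oplus\cO$. The only toric cycles in its class are $C\times0$ and
$C\times\infty$. By \eqref{sumz}, $t_3\bZ(C)$ is the normalized invariant
of the projective 3-fold $X$ with the insertion $A\cdot[S_0]$. It has
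degree 0, so it is independent of the weights. It may therefore be
computed with the fiberwise torus, and it matches by evaluation (II).

Suppose $n\geq2$. The series
$$
\bZ_d=\big(\bT^{t_3}_d(\phi;x),\bT^{t_3}_d(\phi';x')\big)
=\bZ_0\sum_{|\lambda|=|\mu|=d}
\frac{\bE(\lambda,\mu)}{t_3^{\ell(\lambda)+\ell(\mu)}}\,
p_\lambda(x)\,p_\mu(x')
$$
collects the cycles $dC+\text{tails}$ in $S_0$. The series $\bZ^\infty_d$
for the same cycles in $S_\infty$ is obtained by changing the sign of
$t_3$. By Lemma \ref{slide} with $\sigma=0$, every coefficient of
$$
t_3\sum_{d=1}^n d\ \bZ_d\,\bZ^\infty_{n-d}
$$
is regular at $t_3$. The exponents in \eqref{tube0} are $t_2/t_3$ and
$(t_2-t_1)/t_3$, so $\bZ_0\bZ_0^\infty=1$. The terms with $d<n$ therefore
involve only capped edges of degree less than $n$, and they match. The
term $d=n$ is $n\,t_3\,\bZ_n/\bZ_0$. We conclude that
$$
t_3^{\,1-\ell(\lambda)-\ell(\mu)}\,\Delta\bE(\lambda,\mu)
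$$
is regular at $t_3$. By Lemma \ref{poly}(i), it is a polynomial of degree
$1-n<0$. Hence $\Delta\bE(\lambda,\mu)=0$.

\subsubsection{Other types}

Capped edges are the Gram matrices of pairs of bases of $\cF_n$. They are
invertible and satisfy
$$
\bE_{\phi_1,\phi'_2}=\bE_{\phi_1,\phi'_1}\ \bE_{\phi_2,\phi'_1}^{-1}\
\bE_{\phi_2,\phi'_2}\,.
$$
So the set of types which match in degree $n$ is closed under the
operation $\tau_1-\tau_2+\tau_3$. It contains $(0,0)$ by Lemma
\ref{caps}(ii). It contains $(1,0)$ and, by symmetry, $(0,1)$. Hence it is
all of $\Z^2$. \qed

\subsection{Vertices with at most 2 legs}

Step (2) needs no further geometry. Write the tangent weights of the
vertex as $(s,a-s,b)$, with multiplicities $(d,m,0)$ and $d,m\leq n$. The
vertex is the map $\bV_{d,m}$ of \eqref{recursion}, which carries tails to
tails.

By Lemma \ref{caps}(iii), each $\be_\mu(\phi^+)$ is a combination of the
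vectors $\bT^b_{m,\mm}(\phi^+)$ with matching coefficients. This is also
true, trivially, for $m=0$. By Lemma \ref{caps}(i) and \eqref{tube0}, each
$\bT^b_{d,(m,\mm)}(\phi)$ is a combination of the $\be_\lambda(\phi)$ with
matching coefficients. So the matrix of $\bV_{d,m}$ in the bases
$\be_\mu(\phi^+)$ and $\be_\lambda(\phi)$ matches.

The capped vertex uses instead the frame $(s-a;s,b)$ on the source, and
pairs the target with the caps of the frame $(-s;a-s,b)$. The change of
basis on the source is a ratio of two capped edges of degree $m$. The
pairing on the target is a capped edge of degree $d$. Both match by step
(1). \qed

\subsection{Proof of Proposition 2}\label{vertexproof}

Only step (3) remains. Fix $d_1,d_2,d_3\geq1$ with maximum $n$. By Lemma
\ref{poly}(ii), every $\Delta\bC(\lambda,\mu,\nu)$ with these
multiplicities vanishes, except perhaps
$$
\kappa=\Delta\bC(1^{d_1},1^{d_2},1^{d_3})\,,
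$$
which is independent of $t$.

In the second model of Section \ref{models}, take tails with $r=1$ and
directions $t_3,t_3,t_1$ on the axes $C_1,C_2,C_3$. These tails are empty,
and Lemma \ref{caps}(i) reads
$\bT^\theta_d=\sum_\lambda\theta^{-\ell(\lambda)}\be_\lambda$ at $x_1=1$.
So the cycle $z=\sum d_jC_j$ in the blow-up satisfies
\begin{equation}\label{lastpole}
\Delta\bZ(z)=\frac{\kappa}{t_3^{d_1+d_2}\,t_1^{d_3}}\,.
\end{equation}

The series $\bZ(z)$ depends only on the tangent weights at the four
vertices of $z$. The same weights occur in a bundle over $\Pp$. Let $S$ be
the toric del Pezzo surface with rays
$$
\pm(1,0,0)\,,\quad\pm(0,1,0)\,,\quad\pm(1,-1,0)\,,
$$
and let $X\to\Pp$ be the projective $S$-bundle obtained by adding the rays
$(0,0,1)$ and $(0,1,-1)$. The three edges at the vertex of the positive
octant have the normal bundles of $C_1,C_2,C_3$. The first two lie in
$S_0$, and the third is a section.

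Apply Lemma \ref{slide} with $w=t_3$, $\sigma=d_3C_3$, and $A=-K_X$. The
sum
$$
t_3\sum_{k_1=0}^{d_1}\sum_{k_2=0}^{d_2}(k_1+k_2)\
\bZ\big(d_3C_3,\ k_1C_1+k_2C_2,\ (d_1-k_1)C_1+(d_2-k_2)C_2\big)
$$
is regular at $t_3$. The two vertices of the section have multiplicities
$(k_1,k_2,d_3)$ and $(d_1-k_1,d_2-k_2,d_3)$, and all other vertices have at
most 1 leg. By induction on the height, every term matches unless
$(k_1,k_2)$ is $(0,0)$ or $(d_1,d_2)$. The first has coefficient 0, and the
second is the term of $z$. So $t_3\,\Delta\bZ(z)$ is regular at $t_3$.
Since $d_1+d_2\geq2$, equation \eqref{lastpole} forces $\kappa=0$. \qed

\medskip
The induction is complete. It establishes Propositions \ref{Pedge} and
\ref{Pvertex}, and with them Theorems \ref{cycles} and \ref{main}.

\section{Properties of the caps}\label{last}

\subsection{Connections}

\subsubsection{Relative conditions}

The caps $\be_\lambda$ play the part of the relative conditions of
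\cite{MOOP}, with each part of $\lambda$ weighted by the class of a point.
We neither use nor prove an identification of the two. Propositions
\ref{Pedge} and \ref{Pvertex} are thus analogues of the propositions with
the same numbers in \cite{MOOP}. We make no claim about the relative and
logarithmic correspondences of \cite{MOOP,MR}.

\subsubsection{Chains of rational curves}

The formulas of Lemma \ref{tube} are not new. For $\theta\neq\theta'$, the
tube is a Calabi-Yau chain of the kind evaluated in \cite{BKL,KLM} and by
the topological vertex \cite{AKMV}. For $\theta=\theta'$, it is
$\mathcal{A}_n\times\C$, compare \cite{Mau,MO2}. Only these closed
partition functions are needed here, and Section \ref{tubeproof} derives
them from the conifold. Their role is to show that tails in two different
directions define the same basis of $\cF_d$.

\subsection{A calculation}

Let $C_1$ and $C_2$ be edges which meet at a vertex with tangent weights
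$t_1,t_2,t_3$. Since $\cF_1$ is 1-dimensional, the ratio below depends only
on the vertex. We can read it from \eqref{tube0} with $r=3$ and
$\theta=b$, where $a=t_1+t_2$ and $b=t_3$ at the point $B_1\cap B_2$:
$$
\frac{\bZ(C_1+C_2)}{\bZ(C_1)\,\bZ(C_2)}=
1+\Big(2\sin\frac u2\Big)^2\frac{t_3}{t_1+t_2}=
1+\frac{(1+q)^2}{q}\,\frac{t_3}{t_1+t_2}\,.
$$
As a check, the term $u^2t_3/(t_1+t_2)$ is what the localization formula
assigns to the nodal genus 0 curve $C_1\cup C_2$, relative to its
normalization.

\end{document}
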